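\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\baselineskip 18pt

\title[Common almost invariant half-spaces]
      {Common almost invariant half-spaces and algebraic curves}
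\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We study the almost invariant half-space problem for finite families
  of operators on a complex Banach space. Suppose that the operators
  commute, and that either one of them is compact or quasinilpotent of
  infinite rank, or all of them have real spectrum. We prove that they
  share an almost invariant half-space if and only if they share an
  invariant half-space or any two of them satisfy a polynomial
  equation. For an arbitrary operator $T$, the pair $T$, $e^T$ has an
  almost invariant half-space only if $T$ has an invariant one. On the
  other hand, any finite family, commuting or not, has an almost
  invariant half-space if for some $m$ its products of length at most
  $m$ span a space of dimension less than $(m+1)(m+2)/2$. This bound is
  sharp on every separable infinite-dimensional Banach space.
\end{abstract}

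\maketitle

\section{Introduction}\label{intro}

All Banach spaces in this paper are complex, $X$ denotes an
infinite-dimensional one, and $\mathcal L(X)$ is the algebra of bounded
operators on it. Subspaces of Banach spaces are assumed to be closed,
and algebras to be unital. Given $T_1,\dots,T_n\in\mathcal L(X)$, we
write $\cA$ for the algebra they generate (no closure is taken), and
$\cA_m$ for the span of $I$ and of the products of at most $m$ of these
operators, repetitions allowed.

\begin{definition}
  A \term{half-space} is a subspace whose dimension and codimension are
  both infinite. A subspace $Y$ is \term{almost invariant} under a
  family of operators if for each member $T$ of the family there is a
  finite-dimensional $F$ with $TY\subseteq Y+F$.
\end{definition}

\begin{definition}
  Subspaces $Y$ and $Z$ are \term{commensurable} if $Y\cap Z$ has finite
  codimension in each of them.
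\end{definition}

Androulakis, Popov, Tcaciuc, and Troitsky~\cite{APTT} asked, as a variant
of the Invariant Subspace Problem, whether each operator has an almost
invariant half-space. The answer is yes. This was proved by Popov and
Tcaciuc~\cite{PT} for reflexive spaces, by Sirotkin and
Wallis~\cite{SW14} for quasinilpotent and for weakly compact operators,
and by Tcaciuc~\cite{Tc} in general. The Invariant Subspace Problem
itself has a negative answer on $\ell_1$~\cite{Read} and, according to
recent preprints, on Hilbert space; see~\cite{MG}, where a construction
due to Anthropic is extended to~$L_p$. Thus, for one operator, allowing a
finite-dimensional error changes the answer. We consider the
corresponding question for several operators: \emph{Which finite
families, and in particular which commuting families, have a common
almost invariant half-space?}

Earlier work on families deals mostly with norm closed algebras. Such an
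algebra has an almost invariant half-space only if it has an invariant
one. This is due to Popov~\cite{Popov} for finitely generated commutative
algebras, to Marcoux, Popov, and Radjavi~\cite{MPR} for complemented
half-spaces, and to Sirotkin and Wallis~\cite{SW16} in general. The
proofs rest on a uniform bound for the dimensions of the errors, which
comes from completeness and is not available for~$\cA$. Pairs of
idempotents were treated by Bernik and Radjavi~\cite{BR}. We also recall,
but have not been able to confirm, that \cite{SW14} contains three
commuting operators without a common almost invariant half-space, so we
claim no priority for the mere existence of such a commuting family.

Our results show that the answer is governed by algebraic curves. In
Section~\ref{growth} we prove that arbitrary operators $T_1,\dots,T_n$
have a common almost invariant half-space whenever
\begin{equation}\label{threshold}
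  \dim\cA_m<\frac{(m+1)(m+2)}{2}\quad\text{for some }m.
\end{equation}
This includes a single operator, a pair of idempotents, and any commuting
family which satisfies the equations of an algebraic curve. The bound
in~\eqref{threshold} is the number of monomials of degree at most $m$ in
two commuting variables, and at this point the behaviour changes. We show
in Section~\ref{entire} that, for every operator~$T$, a subspace almost
invariant under $T$ and $e^T$ is commensurable with an invariant subspace
of~$T$. So the problem for commuting pairs contains the problem of exact
invariance, and \eqref{threshold} is sharp for every~$m$. In
Section~\ref{commuting} we give a complete answer for commuting families
that contain a compact or quasinilpotent operator of infinite rank, and
for commuting families with real spectra: such a family has an almost
invariant half-space precisely when it has an invariant half-space or
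lies on an algebraic curve (Theorem~\ref{main}).

The negative results come from Theorem~\ref{structure}, which holds for
every finite commuting family. Its proof combines the ``going up'' and
``going down'' procedures of~\cite{Popov} with the submodularity argument
of Hamidoune's isoperimetric method~\cite{Ham}; see~\cite{BSZ} for a
linear version of that method. Algebraic curves arise from finite rank
conditions on commuting operators in the theory of Liv\v sic as
well~\cite{LKMV}. For the positive results we follow \cite{APTT,PT,Tc} in
spanning the half-space, or its annihilator, by resolvent vectors. The new
step is to select these vectors along a branch of a curve.

We will use some elementary facts without comment. Commensurability is an
equivalence relation which preserves half-spaces and almost invariance,
and its classes are closed under finite sums and intersections. The
operators under which $Y$ is almost invariant form an algebra, and $T$
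belongs to it if and only if $Y$ has finite codimension in $Y+TY$; in this
case $Y+TY$ is closed. We also need the following observation.

\begin{lemma}\label{large}
  Let $Y$ be almost invariant under~$T$. There are $R\ge\norm{T}$ and
  $d\ge0$ such that, for $\abs{\lambda}>R$, the subspace
  $Y\cap(\lambda-T)Y$ has codimension at most $d$ both in $Y$ and in
  $(\lambda-T)Y$.
\end{lemma}

\begin{proof}
  As in \cite[Proposition~1.3]{APTT}, there is a finite rank operator $K$
  with $(T+K)Y\subseteq Y$. Put $R=\max\{\norm{T},\norm{T+K}\}$ and
  $d=\rank K$. For $\abs{\lambda}>R$ the operators $\lambda-T$ and
  $\lambda-T-K$ are invertible, and the second one maps $Y$ onto~$Y$. They
  agree on $Y\cap\ker K$. The image of this subspace therefore has
  codimension at most $d$ in both $Y$ and $(\lambda-T)Y$.
\end{proof}

\section{Basic tools}\label{tools}

We write $\mathcal P_m$ for the space of polynomials of degree at most $m$
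in $n$ variables, and $\cA_mZ$ for the linear span of
$\{Sx: S\in\cA_m,\ x\in Z\}$. For $n\ge2$ the dimension of $\mathcal P_m$
grows at least quadratically. The next theorem thus says that an almost
invariant subspace of a commuting family becomes, after a
finite-dimensional correction, invariant under most polynomials in the
family.

\begin{theorem}\label{structure}
  Let $Y$ be almost invariant under commuting operators $T_1,\dots,T_n$.
  There are a subspace $Y_0$ commensurable with $Y$ and an integer
  $\kappa\ge0$ such that, for every~$m$,
  \begin{enumerate}
  \item $\dim(\cA_mY_0/Y_0)=\kappa m$;
  \item the polynomials $p\in\mathcal P_m$ with
    $p(T_1,\dots,T_n)Y_0\subseteq Y_0$ form a subspace of codimension at
    most $\kappa^2m$ in~$\mathcal P_m$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\mathcal C$ be the commensurability class of~$Y$. For
  $Z\in\mathcal C$ put
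  \begin{displaymath}
    Z^+=\cA_1Z,\qquad Z^-=\{x:\cA_1x\subseteq Z\},\qquad
    \delta(Z)=\dim(Z^+/Z).
  \end{displaymath}
  Then $Z^+\in\mathcal C$. Also $Z^-\in\mathcal C$, since $Z^-$ is the
  common kernel of the finite rank operators $Z\to X/Z$ induced by
  the~$T_i$. Let $\kappa$ be the least value of $\delta$ on~$\mathcal C$,
  and call $Z$ \emph{minimal} if $\delta(Z)=\kappa$.

  For $Z,W\in\mathcal C$ we have $(Z+W)^+=Z^++W^+$ and
  $(Z\cap W)^+\subseteq Z^+\cap W^+$. Counting dimensions modulo
  $Z\cap W$, we get
  \begin{displaymath}
    \delta(Z+W)+\delta(Z\cap W)\le\delta(Z)+\delta(W).
  \end{displaymath}
  Hence a sum of minimal subspaces is minimal.

  Let $Z$ be minimal. For large $\lambda$, the subspace $(\lambda-T_i)Z$
  belongs to $\mathcal C$ by Lemma~\ref{large}. It is minimal, because
  $\lambda-T_i$ is invertible and commutes with every~$T_j$. Therefore
  \begin{displaymath}
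    Z^+=Z+(\lambda-T_1)Z+\dots+(\lambda-T_n)Z
  \end{displaymath}
  is minimal too. By induction, all the subspaces $Z_k=\cA_kZ$ are
  minimal, so that $\dim(Z_{k+1}/Z_k)=\kappa$ for $k\ge0$. Put $Y_0=Z_1$.
  Then (1) holds.

  Observe that $Z_k\subseteq Z_{k+1}^-$ and
  $(Z_{k+1}^-)^+\subseteq Z_{k+1}$. It follows that
  \begin{displaymath}
    \kappa\le\delta(Z_{k+1}^-)\le\dim(Z_{k+1}/Z_{k+1}^-)
    \le\dim(Z_{k+1}/Z_k)=\kappa,
  \end{displaymath}
  and so $Z_{k+1}^-=Z_k$. Now let $S\in\cA$ satisfy
  $SZ_1\subseteq Z_{k+1}$. Then $\cA_1SZ_0=SZ_1\subseteq Z_{k+1}$, whence
  $SZ_0\subseteq Z_k$. Thus $S$ induces a linear map
  $Z_1/Z_0\to Z_{k+1}/Z_k$ between spaces of dimension~$\kappa$, and this
  map is zero exactly when $SZ_1\subseteq Z_k$. Every $S\in\cA_m$ maps
  $Z_1$ into $Z_{m+1}$. Applying the above for $k=m,m-1,\dots,1$, we impose
  at most $\kappa^2$ linear conditions at each step and arrive at
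  $SZ_1\subseteq Z_1$. This proves~(2).
\end{proof}

Next we examine what happens when one operator leaves $Y$ invariant and a
second one, commuting with it, leaves $Y$ almost invariant. Let
$q\colon X\to X/Y$ be the quotient map.

\begin{lemma}\label{min-poly}
  Let $S$ and $T$ commute, and let $Y$ be invariant under $S$ and almost
  invariant under~$T$. With $R$ as in Lemma~\ref{large}, put
  $\Omega=\{\lambda:\abs{\lambda}>R\}$ and
  \begin{displaymath}
    \Phi_k(\lambda)=q(\lambda-T)^{-1}S^k|_Y\qquad(\lambda\in\Omega,\ k\ge0).
  \end{displaymath}
  There are $r\ge0$ and bounded holomorphic functions $c_0,\dots,c_{r-1}$
  on $\Omega$ such that
  \begin{equation}\label{relation}
    \Phi_r(\lambda)+\sum_{k<r}c_k(\lambda)\Phi_k(\lambda)=0
    \qquad(\lambda\in\Omega).
  \end{equation}
  Moreover, for $\lambda$ outside a discrete subset of~$\Omega$, the
  operators $\Phi_0(\lambda),\dots,\Phi_{r-1}(\lambda)$ are linearly
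  independent and all the roots of the polynomial
  $\mu^r+\sum_{k<r}c_k(\lambda)\mu^k$ lie in $\sigma(S|_Y)$.
\end{lemma}

\begin{proof}
  The kernel of $\Phi_0(\lambda)$ is $N_\lambda=Y\cap(\lambda-T)Y$. It is
  invariant under $S$ and has codimension at most $d$ in~$Y$. We have
  $\sum a_k\Phi_k(\lambda)=0$ if and only if $\sum a_kS^k$ acts as zero on
  $Y/N_\lambda$. Let $p_\lambda$ be the minimal polynomial of $S$ on this
  quotient, with $p_\lambda=1$ if the quotient is zero. If $\mu$ is a root
  of $p_\lambda$, then $\mu-S$ is not surjective on $Y/N_\lambda$, so that
  $\mu\in\sigma(S|_Y)$.

  Let $r$ be the largest degree of $p_\lambda$, attained at $\lambda_0$,
  say. Then $\Phi_0(\lambda_0),\dots,\Phi_{r-1}(\lambda_0)$ are linearly
  independent. Choose bounded functionals $\psi_0,\dots,\psi_{r-1}$ on the
  space of operators from $Y$ to $X/Y$ such that the holomorphic function
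  $\det\bigl(\psi_j(\Phi_k(\lambda))\bigr)_{j,k<r}$ does not vanish
  at~$\lambda_0$. Off the zeros of this function, $p_\lambda$ has
  degree~$r$, and its coefficients $c_k(\lambda)$ are holomorphic by
  Cramer's rule. They are bounded because the roots of $p_\lambda$ are.
  Hence they extend holomorphically to~$\Omega$, and \eqref{relation}
  persists by continuity.
\end{proof}

\section{Entire functions of an operator}\label{entire}

In this section we describe all the subspaces which are almost invariant
under an operator and a transcendental entire function of it. No
assumption on the operator is needed. As an application, we find on every
separable $X$ two commuting nuclear operators without a common almost
invariant half-space.

\begin{theorem}\label{rigid}
  Let $T\in\mathcal L(X)$, and let $g$ be an entire function which is not
  a polynomial. A subspace is almost invariant under both $T$ and $g(T)$ if
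  and only if it is commensurable with an invariant subspace of~$T$.
\end{theorem}

\begin{proof}
  Invariant subspaces of $T$ are invariant under $g(T)$, which gives one
  implication. Conversely, let $Y$ be almost invariant under $T$ and
  $g(T)$. By Theorem~\ref{structure}, after replacing $Y$ with a
  commensurable subspace, there is a non-constant polynomial $P$ in two
  variables such that $S=P(T,g(T))$ leaves $Y$ invariant. An algebraic
  entire function is a polynomial, so $h(z)=P(z,g(z))$ is not constant.
  Note that $S=h(T)$.

  It suffices to find a non-constant polynomial $u$ with
  $u(T)Y\subseteq Y$. Indeed, if $u$ has degree~$l$, then
  $Y+TY+\dots+T^{l-1}Y$ is invariant under $T$ and commensurable with~$Y$.
  In particular, we may assume that $h$ is not a polynomial.

  We claim that the functions $c_k$ of Lemma~\ref{min-poly} are rational.
  The function $(\lambda-T)^{-1}(h(\lambda)-h(T))$ of $\lambda$ extends to
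  an entire function, and hence so do
  \begin{displaymath}
    \Psi_k(\lambda)=\Phi_k(\lambda)\bigl(h(\lambda)-S|_Y\bigr).
  \end{displaymath}
  By~\eqref{relation}, $\Psi_r+\sum_{k<r}c_k\Psi_k=0$ on~$\Omega$. The set
  of $\lambda\in\Omega$ with $\abs{h(\lambda)}>\norm{S}$ is open and
  non-empty, and on it $h(\lambda)-S|_Y$ is invertible. So
  $\Psi_0,\dots,\Psi_{r-1}$ are linearly independent at some point.
  Applying suitable functionals and Cramer's rule, we express each $c_k$ as
  a quotient of two entire functions. Thus $c_k$ extends to a meromorphic
  function on $\C$ which is bounded near infinity. This proves the claim.

  Clearing denominators in~\eqref{relation}, we obtain a non-zero
  polynomial $Q$ in two variables such that
  $Q(\lambda,S)(\lambda-T)^{-1}Y\subseteq Y$ for $\lambda\in\Omega$. In the
  Laurent expansion of $Q(\lambda,S)(\lambda-T)^{-1}$ on~$\Omega$, the
  coefficient of $\lambda^{-i-1}$ is $Q(T,S)T^i$. Hence, with
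  $w(z)=Q(z,h(z))$,
  \begin{displaymath}
    T^iw(T)Y\subseteq Y\qquad(i\ge0).
  \end{displaymath}
  Let $U\subseteq Y$ be the closed span of these sets; it is invariant
  under~$T$. As $h$ is not a polynomial, $w$ is not identically zero. Write
  $w=u_0v$, where $u_0$ is a non-zero polynomial and $v$ is an entire
  function with no zeros in the disk $\abs{z}\le\norm{T}$. Then $v(T)^{-1}$
  is a convergent power series in $T$, so it leaves $U$ invariant. It
  follows that $u_0(T)Y\subseteq U$. Therefore
  $Tu_0(T)Y\subseteq U\subseteq Y$, and we can take $u(z)=zu_0(z)$.
\end{proof}

\begin{corollary}\label{equiv}
  An operator $T$ has an invariant half-space if and only if $T$ and $e^T$
  have a common almost invariant half-space.
\end{corollary}

In particular, if $T$ is any counterexample to the Invariant Subspace
Problem, then the commuting pair $T$, $e^T$ has neither a non-trivial
invariant subspace nor an almost invariant half-space. Much simpler
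operators suffice to rule out half-spaces. The following is a version of
Donoghue's example \cite[Theorem~4.12]{RR}; for shifts of this kind on
general Banach spaces see~\cite{Grabiner}. We include the proof for
completeness.

\begin{proposition}\label{donoghue}
  If $X$ is separable, then there is a nuclear quasinilpotent operator $D$
  on $X$ whose proper invariant subspaces are all finite-dimensional.
\end{proposition}

\begin{proof}
  By \cite[Theorem~1.f.4]{LT}, there is a biorthogonal system
  $(e_j,e_j^*)_{j\ge0}$ such that $\norm{e_j}=1$,
  $\sup\norm{e_j^*}<\infty$, the $e_j$ have dense span, and the $e_j^*$
  separate points. Write $x_j=e_j^*(x)$ and put
  $Dx=\sum_{j\ge0}2^{-j-1}x_{j+1}e_j$. Then $D$ is nuclear. For $m\ge1$,
  \begin{displaymath}
    D^mx=2^{-m(m+1)/2}\sum_{j\ge0}2^{-jm}x_{j+m}e_j,
  \end{displaymath}
  so $D$ is quasinilpotent.

  Let $Y$ be an infinite-dimensional invariant subspace. By Baire's
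  theorem, $Y$ is not contained in the linear span of the~$e_j$, so some
  $x\in Y$ has infinitely many non-zero coordinates. Suppose that
  $e_j\in Y$ for all $j<k$. There are arbitrarily large $m$ with
  $\abs{x_{k+m}}\ge\frac12\sup_{j\ge k}\abs{x_{j+m}}>0$. Rescaling $D^mx$
  and removing the terms with $j<k$, we get
  \begin{displaymath}
    e_k+\sum_{j>k}2^{-(j-k)m}\frac{x_{j+m}}{x_{k+m}}\,e_j\in Y.
  \end{displaymath}
  The sum has norm at most $2^{2-m}$, so $e_k\in Y$. By induction, $Y=X$.
\end{proof}

\begin{corollary}\label{pair}
  If $X$ is separable, then the commuting nuclear quasinilpotent operators
  $D$ and $e^D-I$ have no common almost invariant half-space.
\end{corollary}

\section{Algebras of linear growth}\label{growth}

The operators in this section need not commute. We say that $\cA$ has
\term{linear growth} if $\dim\cA_m=O(m)$. Our goal is to prove that such an
algebra always has an almost invariant half-space. We will use two results
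from ring theory.

The first is Bergman's gap theorem in the following form: \emph{if
$\dim\cA_k-\dim\cA_{k-1}\le k$ for some $k\ge1$, then $\cA$ has linear
growth}; see \cite[Lemma~2.4 and the proof of Theorem~2.5]{KL}. The second
is the theorem of Small, Stafford, and Warfield~\cite{SSW}: \emph{if a
finitely generated algebra has linear growth, then its prime radical is
nilpotent, and the quotient by this radical is a finitely generated module
over its centre}. The quotient is semiprime, that is, it has no non-zero
nilpotent ideals. Its centre is finitely generated by the Artin--Tate
lemma, and has Krull dimension at most one. By Noether normalization, the
quotient is therefore a finitely generated module over $\C[z]$ for a single
central element~$z$.

We start with a variant of Mazur's selection argument. Recall that a
subspace $G$ of $Z^*$ is \term{norming} if
$\sup\{\abs{\varphi(x)}:\varphi\in G,\ \norm{\varphi}\le1\}$ is an
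equivalent norm on~$Z$. Fix a free ultrafilter $\cU$ on~$\mathbb N$.

\begin{lemma}\label{select}
  Let $Z$ be an infinite-dimensional Banach space and $G\subseteq Z^*$ a
  norming subspace. Let $(E_k)$ be non-zero finite-dimensional subspaces of
  $Z$ such that $\lim_{\cU}\norm{\varphi|_{E_k}}=0$ for all $\varphi\in G$.
  Then the span of some subsequence $(E_{k_m})$ is infinite-dimensional and
  is annihilated by infinitely many linearly independent elements of~$G$.
\end{lemma}

\begin{proof}
  We may assume that the norm of $Z$ is the one induced by~$G$. By the
  bipolar theorem, every functional $\psi$ on a finite-dimensional subspace
  of $Z$ then extends to an element of $G$ of norm at most $2\norm{\psi}$.

  Let $H\subseteq Z$ be finite-dimensional. Choose finitely many elements
  $\psi_i$ of the unit ball of $G$ with
  $\max_i\abs{\psi_i(h)}\ge\norm{h}/2$ on~$H$. For all $k$ in some member
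  of~$\cU$, each $\psi_i|_{E_k}$ has norm at most $1/4$. For such $k$, if
  $x\in E_k$ is a unit vector and $h\in H$, then $\norm{x+h}\ge1/8$; to see
  this, consider separately the cases $\norm{h}\ge3/4$ and $\norm{h}<3/4$.
  Thus $E_k\cap H=\{0\}$, and every $\psi\in E_k^*$ extends to an element of
  $G$ which vanishes on $H$ and has norm at most $16\norm{\psi}$. We say
  that such $E_k$ is \emph{separated} from~$H$.

  Suppose that we have chosen indices $k_j$, vectors $y_j$, and functionals
  $\varphi_j\in G$ for $j<m$, and that these functionals vanish on
  $E_{k_1},\dots,E_{k_{m-1}}$. Let $H$ be the span of these subspaces and
  vectors. Pick $y_m\notin H$ and $\varphi_m\in G$ with $\varphi_m|_H=0$ and
  $\varphi_m(y_m)=1$. Then pick $k_m$, larger than the previous indices,
  such that $E_{k_m}$ is separated from $H+\C y_m$ and
  $\norm{\varphi_j|_{E_{k_m}}}\le2^{-m}$ for $j\le m$. Subtract from each
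  $\varphi_j$, $j\le m$, an element of $G$ of norm at most $16\cdot2^{-m}$
  which vanishes on $H+\C y_m$ and agrees with $\varphi_j$ on $E_{k_m}$.
  This completes the inductive step.

  For each $j$, the successive versions of $\varphi_j$ converge in~$G$. The
  limit vanishes on all the $E_{k_m}$, equals $1$ at $y_j$, and vanishes at
  $y_i$ for $i<j$. So the limits are linearly independent. Finally, the sum
  of the $E_{k_m}$ is direct, hence infinite-dimensional.
\end{proof}

The next lemma produces the subspaces $E_k$. When $\cB=\C[z]$, they are
spanned by the resolvent vectors $(\lambda_k-T)^{-1}e$ used
in~\cite{APTT,PT}.

\begin{lemma}\label{branch}
  Let $\cB$ be a semiprime algebra which is a finitely generated module
  over $\C[z]$, where $z$ is central, and let $b_1,\dots,b_n\in\cB$. Suppose
  that $\cB$ acts by bounded operators on a non-zero Banach space~$Z$, and
  that the operator $T$ representing $z$ has no eigenvalues. Then there are
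  subspaces $E_k\subseteq Z$ of a fixed finite dimension $d\ge1$, and a
  finite-dimensional $F\subseteq Z$, with the following properties.
  \begin{enumerate}
  \item $b_jE_k\subseteq E_k+F$ for all $j$ and~$k$.
  \item If a bounded sequence of vectors $x_k\in E_k$ converges weakly
    along $\cU$ to $x\in Z$, then $x=0$. The same holds for weak*
    convergence if $Z$ is a dual space and $T$ is weak* continuous.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Adding a scalar to $z$, we may assume that $0\in\partial\sigma(T)$. Then
  $T$ is injective but not invertible, so we can fix $e\in Z\setminus TZ$.
  Also, $z$ is not algebraic, as $T$ has no eigenvalues.

  The algebra $\cB\otimes_{\C[z]}\C(z)$ is finite-dimensional over $\C(z)$.
  It is semiprime, being a central localization of a semiprime algebra, and
  hence semisimple. As the characteristic is zero, it becomes a direct sum
  of full matrix algebras over some finite extension of $\C(z)$. Let $\cM$
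  be the field of germs of meromorphic functions of $t$ at $t=0$. By
  Puiseux's theorem, this extension embeds in $\cM$ with $z\mapsto t^s$ for
  some $s\ge1$. Thus
  \begin{displaymath}
    \cB_{\cM}=(\cB\otimes_\C\cM)/(z-t^s)
  \end{displaymath}
  is a direct sum of full matrix algebras over~$\cM$. Their columns
  decompose $\cB_{\cM}$ into left ideals, each of which remains a simple
  module when the scalars are extended to the field $\C((t))$ of formal
  Laurent series.

  Let $Z((t))$ be the space of formal Laurent series with coefficients
  in~$Z$. It contains $Z_{\cM}=Z\otimes_\C\cM$, the space of meromorphic
  germs with values in finite-dimensional subspaces of~$Z$. The operator
  $\Delta=t^s-T$ acts on both spaces, and
  \begin{displaymath}
    \mathcal Q=Z((t))/\Delta Z((t))
  \end{displaymath}
  is a module over $\cB_{\cM}\otimes_{\cM}\C((t))$. The class $[e]$ of the
  constant series $e$ is not zero in~$\mathcal Q$. Indeed, if the lowest
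  term of a series $x$ is $x_it^i$, then the lowest term of $\Delta x$ is
  $-Tx_it^i$, and this cannot equal~$e$. Hence $L[e]\ne0$ for one of the
  left ideals $L$ above. By simplicity, the module map
  $L\otimes_{\cM}\C((t))\to\mathcal Q$, $\ell\mapsto\ell[e]$, is injective.

  Lift a basis of $L$ over $\cM$ to $\cB\otimes_\C\cM$ and apply it to~$e$.
  We obtain $f_1,\dots,f_d\in Z_{\cM}$ such that
  \begin{itemize}
  \item[(a)] $[f_1],\dots,[f_d]$ are linearly independent over $\C((t))$
    in~$\mathcal Q$;
  \item[(b)] $\cM f_1+\dots+\cM f_d+\Delta Z_{\cM}$ is invariant
    under~$\cB$.
  \end{itemize}
  Both properties are preserved if we multiply some $f_p$ by a non-zero
  element of~$\cM$, or add to it an element of
  $\sum_{i\ne p}\cM f_i+\Delta Z_{\cM}$. We claim that by such operations we
  can also arrange that
  \begin{itemize}
  \item[(c)] the $f_i$ are holomorphic at $0$, and $f_1(0),\dots,f_d(0)$ are
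    linearly independent modulo $TZ$.
  \end{itemize}
  Suppose that this has been done for $f_1,\dots,f_{p-1}$. Multiplying by a
  power of~$t$, we make $f_p$ holomorphic. Put $g_0=f_p$. As long as
  $g_l(0)=\sum_{i<p}\alpha_{il}f_i(0)-Ty_l$ for some scalars $\alpha_{il}$
  and some $y_l\in Z$, define the holomorphic germ
  \begin{displaymath}
    g_{l+1}=t^{-1}\Bigl(g_l-\sum_{i<p}\alpha_{il}f_i-\Delta y_l\Bigr).
  \end{displaymath}
  If this process never stopped, we would have the formal identity
  \begin{displaymath}
    f_p=\sum_{i<p}\Bigl(\sum_{l\ge0}\alpha_{il}t^l\Bigr)f_i
      +\Delta\sum_{l\ge0}y_lt^l,
  \end{displaymath}
  contrary to~(a). So it stops at some $g_l$, and we replace $f_p$
  with~$g_l$. This proves the claim.

  By (b), we can write
  \begin{equation}\label{action}
    b_jf_i=\sum_{p=1}^dc_{jip}f_p+\Delta g_{ji}
  \end{equation}
  with $c_{jip}\in\cM$ and $g_{ji}\in Z_{\cM}$. All the $g_{ji}$ take values
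  in one finite-dimensional subspace~$F$. Since $0\in\partial\sigma(T)$,
  there are non-zero numbers $t_k\to0$ with $t_k^s\notin\sigma(T)$. We take
  them so small that \eqref{action} can be evaluated at $t_k$, and that
  $f_1(t_k),\dots,f_d(t_k)$ are linearly independent. Put
  \begin{displaymath}
    E_k=(t_k^s-T)^{-1}\Span\{f_1(t_k),\dots,f_d(t_k)\}.
  \end{displaymath}
  Evaluating \eqref{action} at $t_k$ and applying $(t_k^s-T)^{-1}$, which
  commutes with~$b_j$, we obtain~(1).

  Now let $(x_k)$ and $x$ be as in~(2), and write
  $(t_k^s-T)x_k=\sum_i\beta_{ik}f_i(t_k)$. The left hand side is bounded,
  and the vectors $f_i(t_k)$ converge to the linearly independent vectors
  $f_i(0)$. So the $\beta_{ik}$ are bounded. Passing to the limit
  along~$\cU$, we get $-Tx=\sum_i\beta_if_i(0)$ for some scalars~$\beta_i$.
  By (c), all the $\beta_i$ are zero. Since $T$ is injective, $x=0$.
\end{proof}

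\begin{theorem}\label{linear}
  If $T_1,\dots,T_n\in\mathcal L(X)$ generate an algebra of linear growth,
  then they have a common almost invariant half-space.
\end{theorem}

\begin{proof}
  If $U\subseteq W$ are invariant subspaces, then the preimage in $W$ of an
  almost invariant half-space of $W/U$ is an almost invariant half-space
  of~$X$. So we may replace $X$ with any infinite-dimensional quotient of
  this kind.

  Let $\mathcal N$ be the prime radical of~$\cA$. As $\mathcal N$ is
  nilpotent, the invariant subspaces $\overline{\mathcal N^iX}$, $i\ge0$,
  form a finite chain from $X$ to $\{0\}$. One of its successive quotients
  is infinite-dimensional, and $\mathcal N$ acts on it as zero. We may
  therefore assume that $\cB=\cA/\mathcal N$ acts on~$X$. This algebra is
  semiprime and is a finitely generated module over $\C[z]$ for a
  central~$z$. Let $T$ be the operator representing~$z$. The opposite
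  algebra of $\cB$ has the same properties and acts on $X^*$ by adjoints.

  Let $M\subseteq X$ and $M'\subseteq X^*$ be the linear spaces consisting
  of those vectors which generate finite-dimensional submodules. Suppose
  first that both are infinite-dimensional. Starting from zero, we construct
  strictly increasing sequences of finite-dimensional submodules
  $V_k\subseteq M$ and $V_k'\subseteq M'$ with $V_k'\subseteq V_k^\perp$. The
  submodule $(V_k')_\perp$ has finite codimension, so it contains some
  $x\in M\setminus V_k$; put $V_{k+1}=V_k+\cB x$. In the same way, enlarge
  $V_k'$ inside $M'\cap V_{k+1}^\perp$. The closure of $\bigcup V_k$ is then
  an invariant half-space, and we are done.

  If $M$ is finite-dimensional, we replace $X$ with $X/M$, which has no
  non-zero finite-dimensional submodules. Otherwise $M'$ is
  finite-dimensional, and we replace $X$ with $(M')_\perp$, whose dual
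  $X^*/M'$ has no such submodules. An eigenvector of $T$ or of $T^*$
  generates a finite-dimensional submodule. Hence we may assume that one of
  these two operators has no eigenvalues.

  Suppose that $T$ has no eigenvalues. Apply Lemma~\ref{branch} with $Z=X$
  and with $b_j$ the class of~$T_j$. Let $\Lambda\subseteq X^{**}$ consist
  of the weak* limits along $\cU$ of all bounded sequences $x_k\in E_k$.
  Using Auerbach bases of the $E_k$, we see that $\dim\Lambda\le d$. By
  property (2) of the lemma, $\Lambda\cap X=\{0\}$. Put
  $G=\Lambda_\perp\subseteq X^*$. For $x\in X$, the supremum of
  $\abs{\varphi(x)}$ over the unit ball of $G$ equals $\dist(x,\Lambda)$, so
  $G$ is norming. By the definition of~$\Lambda$, we have
  $\lim_{\cU}\norm{\varphi|_{E_k}}=0$ for $\varphi\in G$.
  Lemma~\ref{select} gives a subsequence of $(E_k)$ whose closed span $Y$ is
  a half-space. Since $Y+F$ is closed, property (1) yields
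  $T_jY\subseteq Y+F$ for every~$j$.

  Finally, suppose that $T^*$ has no eigenvalues. Apply Lemma~\ref{branch}
  with $Z=X^*$. By weak* compactness and property~(2), the hypothesis of
  Lemma~\ref{select} holds with $G=X\subseteq X^{**}$. We obtain a
  subsequence for which $Y=\bigcap_m(E_{k_m})_\perp$ is a half-space of~$X$.
  Since $T_j^*E_k\subseteq E_k+F$, we have $T_j(Y\cap F_\perp)\subseteq Y$.
  The subspace $Y\cap F_\perp$ has finite codimension in~$Y$, so $Y$ is
  almost invariant under each~$T_j$.
\end{proof}

\begin{corollary}\label{sharp}
  Any operators $T_1,\dots,T_n$ satisfying~\eqref{threshold} have a common
  almost invariant half-space. If $X$ is separable, there is a pair with
  $\dim\cA_m=(m+1)(m+2)/2$ for all $m$ which has none.
\end{corollary}

\begin{proof}
  Since $(m+1)(m+2)/2=1+\sum_{k=1}^m(k+1)$, condition~\eqref{threshold}
  implies that $\dim\cA_k-\dim\cA_{k-1}\le k$ for some $k\ge1$. Now apply
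  Bergman's theorem and Theorem~\ref{linear}. The pair in
  Corollary~\ref{pair} commutes, so it satisfies
  $\dim\cA_m\le(m+1)(m+2)/2$. By the first assertion, equality holds for
  all~$m$.
\end{proof}

\begin{remark}
  For one operator, $\dim\cA_1\le2$, and we recover the existence statement
  of~\cite{Tc}. For two operators each satisfying a quadratic equation,
  $\dim\cA_2\le5$, so \eqref{threshold} holds again. Theorem~\ref{linear}
  also applies to every representation of a virtually cyclic group by
  invertible operators on~$X$. In contrast, the representation of
  $\mathbb Z^2$ generated by $I+D$ and $e^D$ has no almost invariant
  half-space.
\end{remark}

We can now say exactly which systems of polynomial equations force a
commuting family to have an almost invariant half-space.

\begin{corollary}\label{variety}
  Let $X$ be separable, and let $J$ be an ideal of $\C[x_1,\dots,x_n]$ with
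  zero set $V\subseteq\C^n$. The following are equivalent.
  \begin{enumerate}
  \item Every commuting $n$-tuple of operators on $X$ annihilated by $J$ has
    a common almost invariant half-space.
  \item $\dim V\le1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  If $\dim V\le1$, then $\C[x_1,\dots,x_n]/J$ has linear growth, and
  Theorem~\ref{linear} applies. Otherwise, choose a smooth point $a$ of a
  component of $V$ of dimension $l\ge2$. After permuting the coordinates,
  this component is near $a$ the graph of a holomorphic function of
  $x_1,\dots,x_l$. Hence there is a holomorphic germ
  $\gamma\colon(\C,0)\to(V,a)$ with $\gamma_1(z)=a_1+z$ and
  $\gamma_2(z)=a_2+e^z-1$. Since $D$ is quasinilpotent, the operators
  $\gamma_i(D)$ are defined. They commute, are annihilated by~$J$, and by
  Corollary~\ref{pair} have no common almost invariant half-space.
\end{proof}

\section{Commuting operators without invariant half-spaces}\label{commuting}

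We have seen two sources of almost invariant half-spaces for a commuting
family: invariant half-spaces and algebraic curves. In this section we show
that, for large classes of families, there are no others. Call commuting
operators $S$ and $T$ \term{algebraically dependent} if $p(S,T)=0$ for some
non-zero polynomial~$p$. Note that it is enough for $p(S,T)$ to have finite
rank, because finite rank operators are algebraic.

\begin{proposition}\label{thin}
  Suppose that commuting operators $T_1,\dots,T_n$ have a common almost
  invariant half-space $Y$ but no common invariant half-space. If $S\in\cA$
  leaves $Y$ invariant and $\sigma(S)$ is real or countable, then $S$ is
  algebraic.
\end{proposition}

\begin{proof}
  The resolvent set of $S$ is connected, so
  $\sigma(S|_Y)\subseteq\sigma(S)$. Apply Lemma~\ref{min-poly} to $S$
  and~$T_j$. Off a discrete set, the functions $c_k$ take only real values,
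  or only countably many values. By the open mapping theorem they are
  constant. So there is a monic polynomial $u_j$ such that
  $u_j(S)(\lambda-T_j)^{-1}Y\subseteq Y$ for all large~$\lambda$. Expanding
  the resolvent, we get $u_j(S)T_j^iY\subseteq Y$ for all $i\ge0$. With
  $u=u_1\cdots u_n$, it follows that
  \begin{displaymath}
    u(S)T_1^{i_1}\cdots T_n^{i_n}Y\subseteq Y\qquad(i_1,\dots,i_n\ge0).
  \end{displaymath}
  Let $U$ be the closed span of these sets, and put $W=\{x:u(S)x\in U\}$.
  Both subspaces are invariant under~$\cA$, and $U\subseteq Y\subseteq W$.
  Neither is a half-space, so $U$ has finite dimension and $W$ has finite
  codimension. Thus $u(S)$ has finite rank, and $S$ is algebraic.
\end{proof}

\begin{theorem}\label{main}
  Let $T_1,\dots,T_n$ be commuting operators on $X$ satisfying one of the
  following conditions:
  \begin{enumerate}
  \item\label{real} every $T_i$ has real spectrum;
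  \item\label{disc} some $T_i$ has totally disconnected spectrum and is not
    the sum of a scalar and a finite rank operator.
  \end{enumerate}
  Then $T_1,\dots,T_n$ have a common almost invariant half-space if and only
  if they have a common invariant half-space or any two of them are
  algebraically dependent.
\end{theorem}

\begin{proof}
  If any two of the operators are algebraically dependent, then the quotient
  of $\cA$ by any prime ideal has transcendence degree at most one. So $\cA$
  has Krull dimension at most one, hence linear growth, and
  Theorem~\ref{linear} applies. This proves the ``if'' part.

  Conversely, suppose that there is a common almost invariant half-space but
  no common invariant one. Let $Y_0$ and $\kappa$ be given by
  Theorem~\ref{structure}; then $Y_0$ is an almost invariant half-space.

  Assume~\eqref{real}, and fix $i\ne j$. The real polynomials of degree at
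  most $m$ in two variables form a real space of dimension $(m+1)(m+2)/2$.
  Those $p$ for which $p(T_i,T_j)$ leaves $Y_0$ invariant form a subspace of
  real codimension at most $2\kappa^2m$. For large $m$, this subspace
  contains a non-constant~$p$. By Gelfand theory, $p(T_i,T_j)$ has real
  spectrum, so it is algebraic by Proposition~\ref{thin}. Hence $T_i$ and
  $T_j$ are algebraically dependent.

  Now assume that~\eqref{disc} holds, with $i=1$, say. The essential
  spectrum of $T_1$ is a single point~$\lambda$. Indeed, two distinct points
  of it could be separated by a relatively clopen subset of $\sigma(T_1)$,
  and the range of the corresponding Riesz projection would be a common
  invariant half-space. Thus $K=T_1-\lambda$ is quasinilpotent in the Calkin
  algebra. The same is then true for every element of~$K\cA$. So these
  elements are Riesz operators, and have countable spectra.

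  Fix $j\ne1$. The operators $Kp(K,T_j)$ with $\deg p<m$ correspond to a
  subspace of $\mathcal P_m$ of dimension $m(m+1)/2$, which exceeds
  $\kappa^2m$ for large~$m$. Hence $Kp(K,T_j)$ leaves $Y_0$ invariant for
  some non-zero polynomial~$p$. By Proposition~\ref{thin}, this operator is
  algebraic. Therefore $K$ and $T_j$ are algebraically dependent.

  Let $\mathcal F$ be the ideal of finite rank operators in~$\cA$. We claim
  that $\cA/\mathcal F$ is an integral domain. Let $A,B\in\cA$ with
  $AB\in\mathcal F$ and $B\notin\mathcal F$. Then $\overline{BX}$ is an
  infinite-dimensional invariant subspace, so it has finite codimension. As
  $A$ maps it into a finite-dimensional space, $A\in\mathcal F$, as claimed.
  By~\eqref{disc}, the class of $K$ in this domain is not a scalar, so it is
  transcendental over~$\C$. The class of every $T_j$ is algebraic over the
  field generated by it. Thus $\cA/\mathcal F$ has transcendence degree one.
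  So for any $i$ and $j$ there is a non-zero polynomial $p$ with
  $p(T_i,T_j)\in\mathcal F$, and $T_i$ and $T_j$ are algebraically
  dependent.
\end{proof}

The following special case is worth stating separately.

\begin{corollary}
  Let $K$ be a compact or quasinilpotent operator of infinite rank, and let
  $T$ be any operator commuting with it. Then $K$ and $T$ have a common
  almost invariant half-space if and only if they have a common invariant
  half-space or are algebraically dependent.
\end{corollary}

\begin{remark}
  Almost invariant half-spaces of a different kind do occur when the spectra
  are large. Let $T$ and $S$ be the operators of multiplication by $\bar z$
  and $e^z$ on $L_2$ of the unit circle. They are not algebraically
  dependent. The Hardy space $H^2$ is almost invariant under both, but is
  not commensurable with any invariant subspace of~$T$. Since $S=g(T)$ with
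  $g(w)=e^{1/w}$, it is not enough in Theorem~\ref{rigid} that $g$ be
  transcendental and holomorphic near $\sigma(T)$. This pair does have other
  half-spaces which are invariant, and we leave open whether the equivalence
  in Theorem~\ref{main} holds with no spectral hypothesis. In that
  generality, Theorem~\ref{structure} still shows that if two commuting
  operators have a common almost invariant half-space, then a commensurable
  half-space is invariant under some non-constant polynomial in them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APTT}
G.~Androulakis, A.~I. Popov, A.~Tcaciuc, and V.~G. Troitsky,
\emph{Almost invariant half-spaces of operators on Banach spaces},
Integral Equations Operator Theory \textbf{65} (2009), 473--484.

\bibitem{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor,
\emph{Revisiting Kneser's theorem for field extensions},
Combinatorica \textbf{38} (2018), 759--777.

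\bibitem{BR}
J.~Bernik and H.~Radjavi,
\emph{Invariant and almost-invariant subspaces for pairs of idempotents},
Integral Equations Operator Theory \textbf{84} (2016), 283--288.

\bibitem{Grabiner}
S.~Grabiner,
\emph{Unicellular shifts on Banach spaces},
J. Operator Theory \textbf{8} (1982), 157--165.

\bibitem{Ham}
Y.~O. Hamidoune,
\emph{An isoperimetric method in additive theory},
J. Algebra \textbf{179} (1996), 622--630.

\bibitem{KL}
G.~R. Krause and T.~H. Lenagan,
\emph{Growth of algebras and Gelfand--Kirillov dimension}, revised ed.,
Graduate Studies in Mathematics 22, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces I}, Springer, Berlin, 1977.

\bibitem{LKMV}
M.~S. Liv\v sic, N.~Kravitsky, A.~S. Markus, and V.~Vinnikov,
\emph{Theory of commuting nonselfadjoint operators},
Kluwer, Dordrecht, 1995.

\bibitem{MPR}
L.~W. Marcoux, A.~I. Popov, and H.~Radjavi,
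\emph{On almost-invariant subspaces and approximate commutation},
J. Funct. Anal. \textbf{264} (2013), 1088--1111.

\bibitem{MG}
D.~Mathur and D.~Gupta,
\emph{Bounded linear operators without non-trivial closed invariant
subspaces on $L^p(\mathbb N\times[0,1),\mathbb C)$ for $1<p<\infty$},
preprint, 2026, arXiv:2612.12033.

\bibitem{Popov}
A.~I. Popov,
\emph{Almost invariant half-spaces of algebras of operators},
Integral Equations Operator Theory \textbf{67} (2010), 247--256.

\bibitem{PT}
A.~I. Popov and A.~Tcaciuc,
\emph{Every operator has almost-invariant subspaces},
J. Funct. Anal. \textbf{265} (2013), 257--265.

\bibitem{RR}
H.~Radjavi and P.~Rosenthal,
\emph{Invariant subspaces}, 2nd ed., Dover, Mineola, NY, 2003.

\bibitem{Read}
C.~J. Read,
\emph{A solution to the invariant subspace problem on the space $\ell_1$},
Bull. London Math. Soc. \textbf{17} (1985), 305--317.

\bibitem{SW14}
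G.~Sirotkin and B.~Wallis,
\emph{The structure of almost-invariant half-spaces for some operators},
J. Funct. Anal. \textbf{267} (2014), 2298--2312.

\bibitem{SW16}
G.~Sirotkin and B.~Wallis,
\emph{Almost-invariant and essentially-invariant halfspaces},
Linear Algebra Appl. \textbf{507} (2016), 399--413.

\bibitem{SSW}
L.~W. Small, J.~T. Stafford, and R.~B. Warfield, Jr.,
\emph{Affine algebras of Gelfand--Kirillov dimension one are PI},
Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem{Tc}
A.~Tcaciuc,
\emph{The invariant subspace problem for rank-one perturbations},
Duke Math. J. \textbf{168} (2019), 1539--1550.

\end{thebibliography}

\end{document}
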